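\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\st}{\omega_{\mathrm{st}}}
\renewcommand{\theta}{\vartheta}

\title{Contact structures as homogeneous $G$-structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C10 (Primary), 53D10}

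\begin{document}

\begin{abstract}
Tortorella, Vitagliano and Yudilevich classified the homogeneous $\Sp$-structures of degree the identity, and showed that the integrable ones are homogeneous integrable and correspond to contact structures. We give a short proof of their theorem directly from the definitions. It involves only ordinary differential forms and the flow of one time-dependent vector field, and it assumes no version of Darboux's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A non-degenerate $2$-form can be described by its bundle of symplectic frames, and it is closed exactly when this $G$-structure is integrable. A contact counterpart of this picture was found in \cite{TVY}. There one starts from a line bundle $L$ over a manifold $M$ of dimension $2k-1$, and considers $\Sp_k$-structures on $\Lt=L^*\setminus\{0\}$ that are compatible with fiberwise scaling. The main result \cite[Theorem 5.2]{TVY} classifies those of degree the identity by pairs $(\theta,\upsilon)$ of $L$-valued forms on $M$. It also states that integrability, homogeneous integrability and the vanishing of $\upsilon$ are equivalent, in which case $\ker\theta$ is a contact structure. In this paper we prove the whole of that result (Theorem \ref{thm:main}) in a simpler way.

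\subsection*{The Original Proof}

The argument in \cite{TVY} first uses the general theory of homogeneous frames to obtain a $2$-form on $\Lt$, and translates it into a form on the Atiyah algebroid of $L$. The two directions of the non-degeneracy criterion are then checked separately, one of them with an auxiliary connection, and frames of the algebroid are rescaled to recover the $\Sp_k$-structure. Finally, homogeneous charts are obtained from the contact Darboux theorem, which is quoted (for a proof, see \cite[Theorem 2.24]{Geiges}).

\subsection*{Coordinates of Weight One Half}

We stay on $\Lt$ throughout. The classification then comes down to one equivalence about frames, Cartan's formula, and the computation of one top exterior power. For integrability, the idea is to give all the coordinates the same weight. If $t$ is a fiber coordinate and $x^1,\dots,x^{2k-1}$ are coordinates on $M$, then
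\[
y=\sqrt t\,(1,x^1,\dots,x^{2k-1})
\]
is a chart on $\{t>0\}$ in which scaling by $r>0$ is multiplication by the \emph{scalar} $\sqrt r$. Hence every linear change of these coordinates respects homogeneity, and every $2$-form with constant coefficients has degree $1$. We can therefore deform a homogeneous symplectic form to its own value at a point by Moser's method. Nothing has to be adapted to the contact hyperplane, and contraction with the Euler vector field provides the primitive that the method needs.

\subsection*{Earlier Work}

The theorem, the definitions, and the decomposition in Lemma \ref{lem:forms} (in its Atiyah form) are due to \cite{TVY}. For the relation between contact and homogeneous symplectic structures, see \cite{BGG} and the survey \cite{PSV}. The top power computation is the usual one for a symplectization, with an extra term. The deformation method is that of Moser \cite{Moser} and Weinstein \cite{Weinstein}, and its compatibility with scaling is known: see \cite{GL}, \cite[Appendix B]{CHT} and, closest to our use of it, Schedler's equivariant formal Darboux theorem \cite[Section 2]{Schedler}, whose normal form has coordinates of different weights. Homogeneous Darboux theorems on graded manifolds are proved in \cite{GG,GLG}, and the freedom to choose the weights of coordinates away from the zeros of the Euler vector field is spelled out in \cite[Section 2]{GLG}. Our local model is the familiar symplectization of the standard contact sphere. We claim only the resulting short route to the theorem, and none of the results just cited is assumed.

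\subsection*{Outline of the Paper}

Sections \ref{sec:line}, \ref{sec:hom} and \ref{sec:int} each recall the relevant definitions and prove one statement, about forms, frames and charts respectively. Section \ref{sec:contact} combines the three.

\section{Line Bundles}\label{sec:line}

Fix a line bundle $L\to M$, with $n=\dim M=2k-1$. Let $p:\Lt=L^*\setminus\{0\}\to M$ be the projection, put $\Lt_U=p^{-1}(U)$ for $U\subset M$ open, and let $h_r(\epsilon)=r\epsilon$ for $r\in\bbR^\times$. The \textbf{Euler vector field} $\calE$ is the generator of the flow $\tau\mapsto h_{e^\tau}$. A form $\gamma$ on $\Lt$ has \textbf{degree $1$} if $h_r^*\gamma=r\gamma$ for all $r\in\bbR^\times$. This property is preserved by $d$ and $i_\calE$. It implies $\mathcal L_\calE\gamma=\gamma$ (here the values $r>0$ suffice), that is,
\begin{equation}\label{eq:cartan}
\gamma=d\,i_\calE\gamma+i_\calE\,d\gamma .
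\end{equation}

An $L$-valued form $\beta$ on $M$ determines an ordinary form $\widetilde\beta$ on $\Lt$, by $\widetilde\beta_\epsilon=\epsilon\circ(p^*\beta)_\epsilon$. A nowhere zero section $\lambda$ of $L|_U$ gives a \textbf{fiber coordinate} $t(\epsilon)=\epsilon(\lambda)$ on $\Lt_U$, and if $\beta=b\otimes\lambda$, then $\widetilde\beta=t\,b$ (we omit $p^*$). The map $\beta\mapsto\widetilde\beta$ is a bijection onto the forms $\gamma$ of degree $1$ with $i_\calE\gamma=0$, because these two conditions say that $\gamma/t$ is pulled back from $U$.

If $\theta\in\Omega^1(M;L)$ is nowhere zero, it identifies $TM/H$ with $L$, where $H=\ker\theta$. The \textbf{curvature} of $H$ is then $R_H(X,Y)=\theta([X,Y])$, for $X,Y\in\Gamma(H)$, and $H$ is a \textbf{contact structure} if $R_H$ is non-degenerate.

\begin{lemma}\label{lem:forms}
The formulas
\begin{equation}\label{eq:pair}
\widetilde\theta=i_\calE\omega,\quad \widetilde\upsilon=i_\calE d\omega
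\qquad\text{and}\qquad
\omega=d\widetilde\theta+\widetilde\upsilon
\end{equation}
define mutually inverse bijections between $2$-forms $\omega$ of degree $1$ on $\Lt$ and pairs $(\theta,\upsilon)\in\Omega^1(M;L)\times\Omega^2(M;L)$. The form $\omega$ is non-degenerate if and only if $\theta$ is nowhere zero and $\upsilon|_H-R_H$ is non-degenerate on $H=\ker\theta$.
\end{lemma}

\begin{proof}
The two maps are mutually inverse by \eqref{eq:cartan}: applied to $\omega$ it gives $\omega=d\,i_\calE\omega+i_\calE d\omega$, and applied to $\widetilde\theta$ and $\widetilde\upsilon$ it gives $i_\calE d\widetilde\theta=\widetilde\theta$ and $i_\calE d\widetilde\upsilon=\widetilde\upsilon$.

Locally, write $\theta=a\otimes\lambda$ and $\upsilon=b\otimes\lambda$, so that $\omega=dt\wedge a+t(da+b)$. Since $(da+b)^k=0$ on a manifold of dimension $2k-1$,
\[
\omega^k=k\,t^{k-1}\,dt\wedge a\wedge(da+b)^{k-1}.
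\]
This is nowhere zero exactly when $a$ is nowhere zero and $da+b$ is non-degenerate on $H=\ker a$. As $da(X,Y)=-a([X,Y])$ for $X,Y\in\Gamma(H)$, we have $(da+b)|_H\otimes\lambda=\upsilon|_H-R_H$.
\end{proof}

\section{Homogeneous $G$-Structures}\label{sec:hom}

A frame at $\epsilon\in\Lt$ is an isomorphism $\psi:\bbR^{2k}\to T_\epsilon\Lt$. Any homomorphism $A:\bbR^\times\to\GL_{2k}(\bbR)$ defines an action on frames, covering $h$:
\[
r\cdot_A\psi=(h_r)_*\circ\psi\circ A(r)^{-1}.
\]
A \textbf{homogeneous frame} on $\Lt_U$ is a section $\sigma$ of the frame bundle such that $\sigma(r\epsilon)=r\cdot_{A_\sigma}\sigma(\epsilon)$ for some homomorphism $A_\sigma$ and all $r,\epsilon$. Since each orbit in $\Lt_U$ meets $\{t=1\}$ exactly once, a section given along $\{t=1\}$ extends uniquely to a homogeneous frame with a prescribed $A_\sigma=A$. We call this its \textbf{$A$-extension}.

\begin{definition}[{\cite[Section 3]{TVY}}]\label{def:hom}
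Let $G\subset\GL_{2k}(\bbR)$ be a Lie subgroup with normalizer $N(G)$, and let $\alpha:\bbR^\times\to N(G)/G$ be a homomorphism. A $G$-structure $S$ on $\Lt$ is \textbf{$\alpha$-homogeneous} if $M$ is covered by open sets $U$ such that $S|_{\Lt_U}$ has a homogeneous section $\sigma$, is preserved by the action $\cdot_{A_\sigma}$, and $A_\sigma(r)\in\alpha(r)$ for all $r$.
\end{definition}

From now on $G=\Sp_k$, the stabilizer of $\st=\sum_{i=1}^k dz^i\wedge dz^{k+i}$ on $\bbR^{2k}$. As usual, $\Sp_k$-structures $S$ and non-degenerate $2$-forms $\omega$ on $\Lt$ determine each other through
\begin{equation}\label{eq:S}
S=\{\psi\mid\psi^*\omega=\st\}.
\end{equation}
In \cite{TVY}, the group $N(\Sp_k)/\Sp_k$ is identified with $\bbR^\times$ by means of the factor by which a matrix rescales $\st$. The degree called \textbf{the identity} is thus
\begin{equation}\label{eq:alpha}
\alpha(r)=\{B\in\GL_{2k}(\bbR)\mid B^*\st=r\,\st\},
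\end{equation}
and this formula is all that we need to know about it. We fix, once and for all, the homomorphism
\[
A(r)=|r|^{1/2}\begin{pmatrix}\bbI_k&0\\0&\operatorname{sgn}(r)\,\bbI_k\end{pmatrix}\in\alpha(r).
\]

\begin{lemma}\label{lem:frames}
The $\Sp_k$-structure \eqref{eq:S} is $\alpha$-homogeneous if and only if $\omega$ has degree $1$.
\end{lemma}

\begin{proof}
Let $\psi\in S$ be a frame at $\epsilon$, and let $B\in\alpha(r)$. Then $B^*\st=\psi^*(r\omega)$, so
\[
(h_r)_*\circ\psi\circ B^{-1}\in S
\iff \psi^*(h_r^*\omega)=B^*\st
\iff h_r^*\omega=r\omega\ \text{ at }\epsilon .
\]
If $S$ is $\alpha$-homogeneous, the first condition holds for $\psi=\sigma(\epsilon)$ and $B=A_\sigma(r)$, so $\omega$ has degree $1$. Conversely, if $\omega$ has degree $1$, taking $B=A(r)$ shows that $\cdot_A$ preserves $S$. For $U$ small, $S$ has a section along $\{t=1\}\subset\Lt_U$, and its $A$-extension is a section of $S$ as required by Definition \ref{def:hom}.
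\end{proof}

\section{Homogeneous Integrability}\label{sec:int}

A chart $(V,\chi)$ of $\Lt$ has the coordinate frame $\sigma_\chi(\epsilon)=(d_\epsilon\chi)^{-1}$. This takes values in the structure \eqref{eq:S} exactly when $\chi^*\st=\omega$, and $S$ is \textbf{integrable} if $\Lt$ is covered by such charts.

\begin{definition}[{\cite[Definition 4.1]{TVY}}]
A chart $(V,\chi)$ is \textbf{homogeneous} if, near each point of $V$, the frame $\sigma_\chi$ agrees with a homogeneous frame on some $\Lt_U$. The structure $S$ is \textbf{homogeneous integrable} if $\Lt$ is covered by homogeneous charts whose coordinate frames take values in $S$.
\end{definition}

\begin{proposition}\label{prop:chart}
Let $\omega$ be a closed non-degenerate $2$-form of degree $1$ on $\Lt$. Every point $\epsilon_0\in\Lt$ lies in a homogeneous chart $(V,\chi)$ with $\chi^*\st=\omega$.
\end{proposition}

\begin{proof}
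In this proof $r>0$, and ``invariant'' means invariant under all such $h_r$. Choose coordinates $x^1,\dots,x^n$ around $p(\epsilon_0)$ and a fiber coordinate $t$ with $t(\epsilon_0)>0$. Then $y=\sqrt t\,(1,x^1,\dots,x^n)$ is a chart on $\{t>0\}$, and
\begin{equation}\label{eq:half}
y\circ h_r=\sqrt r\;y .
\end{equation}
Linear changes of $y$ preserve \eqref{eq:half}, so we may assume that $\omega':=y^*\st$ agrees with $\omega$ at $\epsilon_0$. By \eqref{eq:half}, $h_r^*\omega'=r\omega'$.

Put $\omega_s=\omega+s(\omega'-\omega)$. The points at which $\omega_s$ is non-degenerate for all $s\in[0,1]$ form an invariant open neighborhood $W$ of $\epsilon_0$. Define vector fields $X_s$ on $W$ by
\[
i_{X_s}\omega_s=i_\calE(\omega-\omega').
\]
They vanish at $\epsilon_0$, and they are invariant because $h_r^*$ multiplies both $\omega_s$ and the right hand side by $r$. Hence the points whose trajectory exists up to time $1$ form an invariant open neighborhood $V$ of $\epsilon_0$, and the flow $\varphi_s:V\to W$ commutes with $h_r$. Since $\omega$ and $\omega'$ are closed, \eqref{eq:cartan} gives
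\[
\frac{d}{ds}\,\varphi_s^*\omega_s=\varphi_s^*\big(d\,i_\calE(\omega-\omega')+\omega'-\omega\big)=0 .
\]
So the chart $\chi=y\circ\varphi_1$ on $V$ satisfies $\chi^*\st=\varphi_1^*\omega'=\omega$ and $\chi\circ h_r=\sqrt r\,\chi$.

Differentiating the last identity yields $\sigma_\chi(r\epsilon)=r\cdot_A\sigma_\chi(\epsilon)$, as $A(r)=\sqrt r\,\bbI_{2k}$. Thus $\sigma_\chi$ agrees on $V$ with the $A$-extension to $\Lt_{p(V)}$ of its restriction to $V\cap\{t=1\}$, and the chart is homogeneous.
\end{proof}

\section{Contact Structures as Homogeneous $G$-Structures}\label{sec:contact}

To an $\alpha$-homogeneous $\Sp_k$-structure $S$ we attach the $2$-form $\omega$ given by \eqref{eq:S}, which has degree $1$ by Lemma \ref{lem:frames}, and then the pair $(\theta,\upsilon)$ given by \eqref{eq:pair}. This is the assignment considered in \cite{TVY}, where the same $\omega$ is regarded as an Atiyah form and the operators $i_\calE$ and $d$ are accordingly written $i_\bbI$ and $d_D$.

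\begin{theorem}[{\cite[Theorem 5.2]{TVY}}]\label{thm:main}
Let $L$ be a line bundle over a manifold $M$ of dimension $2k-1$, and let $\alpha$ be the identity degree \eqref{eq:alpha}. Then $S\mapsto(\theta,\upsilon)$ is a bijection between
\begin{enumerate}[label=(\roman*)]
\item $\alpha$-homogeneous $\Sp_k$-structures on $\Lt$, and
\item pairs $(\theta,\upsilon)\in\Omega^1(M;L)\times\Omega^2(M;L)$ for which $\theta$ has no zeros and $\upsilon|_H-R_H$ is non-degenerate on $H=\ker\theta$.
\end{enumerate}
Moreover, for each such $S$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $S$ is homogeneous integrable,
\item $S$ is integrable,
\item $\upsilon=0$ (so that $H$ is a contact structure).
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:frames}, the structures in (i) correspond to the non-degenerate $2$-forms of degree $1$. By Lemma \ref{lem:forms}, these correspond to the pairs in (ii).

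Condition (1) implies (2) by definition. If (2) holds, then $\omega$ is locally of the form $\chi^*\st$, hence closed, and $\widetilde\upsilon=i_\calE d\omega=0$. By (ii), $R_H$ is then non-degenerate. If (3) holds, then $\omega=d\widetilde\theta$ is closed, and Proposition \ref{prop:chart} gives (1).
\end{proof}

\begin{remark}
The local normal form of contact structures is a by-product of this proof. In the chart of Proposition \ref{prop:chart}, $\calE$ is half of the radial vector field, so
\[
\widetilde\theta=\tfrac12\sum_{i=1}^k\big(\chi^i\,d\chi^{k+i}-\chi^{k+i}\,d\chi^i\big).
\]
Hence $\chi/|\chi|$ descends to a contactomorphism from $(p(V),H)$ onto an open subset of the standard contact sphere $S^{2k-1}$.
\end{remark}

\end{document}
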